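\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The feasibility of geometric graph alignment:\\ a percolation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the sharp threshold for aligning $p\ge2$ correlated random geometric graphs of constant average degree, in every fixed dimension $d\ge2$. If one of the graphs is subcritical, partial alignment is statistically impossible. If each of them is supercritical, it can be achieved without seeds in time $n^{1+\gamma}$, for any $\gamma>0$. The threshold does not depend on the strength of the correlation: the graphs may share few vertices and no edges. We also determine which vertices can be located. Those lying in all the giant components can be narrowed down to lists of bounded size, while the others require lists of linear size. Thus the two phenomena which govern the Erd\H{o}s--R\'enyi model, the giant component of the intersection graph and the conjectured hard phase, play no part in the threshold in finite dimension.
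\end{abstract}

\section{Introduction}

\subsection{The geometric alignment problem}

In the graph alignment problem, we are given several unlabelled networks drawn on the same population, and we must decide which vertices represent the same individual. At constant average degree, the known sharp thresholds concern models which look locally like trees. Many networks are instead shaped by proximity in a space of small dimension, and these are the subject of this paper.

A \textbf{connection function} is a nonincreasing $\varphi:\R_+\to[0,1]$ which is positive near $0$ and vanishes on $(1,\infty)$. The \textbf{random connection model} (RCM) has a homogeneous Poisson process as its vertex set, and joins each pair $x,y$ independently with probability $\varphi(|x-y|)$. In $\R^d$, $d\ge2$, it has a critical intensity $\lambda_c(\varphi)\in(0,\infty)$ for the existence of an infinite component \cite{MR}.

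Fix $d\ge2$, $p\ge2$, $\lambda>0$, $\Delta\ge0$ and connection functions $\varphi_1,\dots,\varphi_p$. We build correlated graphs $G^{(1)},\dots,G^{(p)}$ on the torus $(\R/L\Z)^d$, where $L$ is a large integer and $n=\lambda L^d$.
\begin{itemize}
\item The \textbf{individuals} $u$ have positions $x_u$ which form a Poisson process of intensity $\lambda$.
\item They carry i.i.d.\ marks $(\xi_u^1,\dots,\xi_u^p)\in(B(0,\Delta)\cup\{\dagger\})^p$. If $\xi_u^i=\dagger$, then $u$ is absent from $G^{(i)}$. Otherwise it is a vertex of $G^{(i)}$, with location $x_u^i=x_u+\xi_u^i$. The law of the marks is fixed, and we only assume that an individual is present in all $p$ graphs with positive probability.
\item Given the above, the vectors $(\mathbf 1_{uv\in G^{(i)}})_{i\le p}$ are independent over pairs $\{u,v\}$, with a law that is a fixed function of $x_u-x_v$ and the two marks. The $i$-th coordinate has mean $\varphi_i(|x_u^i-x_v^i|)$ when both are present. The coupling between coordinates is arbitrary.
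\end{itemize}
Each $G^{(i)}$ is an RCM of intensity $r_i\lambda$, where $r_i=\Proba(\xi^i\ne\dagger)$. Two special cases are worth keeping in mind.
\begin{itemize}
\item In the \textbf{subsampled model}, all marks are $0$. A master graph joins the pairs at distance at most $1$, and each $G^{(i)}$ keeps each of its edges independently with probability $s\in(0,1)$. We write $\nu=\lambda\omega_d$ for the average degree of the master graph, where $\omega_d$ is the volume of the unit ball.
\item In the \textbf{perturbed model}, $\varphi_i=\mathbf 1_{[0,1]}$ and the $\xi_u^i$ are independent and uniform in $B(0,\Delta)$. Here $\Delta$ may be much larger than the length of an edge.
\end{itemize}

We observe the $p$ graphs under independent uniform labellings, without positions or marks. Let $\pi_i^*$ be the partial map sending the label of an individual in $G^{(1)}$ to its label in $G^{(i)}$. An estimator $\hat\pi$ consists of partial injections $\hat\pi_2,\dots,\hat\pi_p$, and its overlap is
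\[
ov(\hat\pi,\pi^*)=\frac1n\#\{y:\ \hat\pi_i(y)\text{ and }\pi_i^*(y)\text{ are defined and equal for all }2\le i\le p\}.
\]
As in \cite{VM}, partial alignment is \textbf{feasible} if some estimator has overlap at least a positive constant with high probability. It is \textbf{intractable} if every estimator, efficient or not, has overlap $o_\Proba(1)$.

\subsection{Previous works}

Suppose that the master graph is Erd\H{o}s--R\'enyi with average degree $\nu$. For two graphs, the threshold for partial alignment is $\nu s^2=1$ \cite{GML,DD}, the point where the intersection graph acquires a giant component. For $p$ graphs, Vassaux and Massouli\'e \cite{VM} proved intractability when
\[
H^{(1)}=G^{(1)}\cap(G^{(2)}\cup\dots\cup G^{(p)})
\]
is subcritical, and conjectured that this criterion is sharp. Vassaux \cite{V} showed that the intersection graph also governs two-graph alignment in a broad class of weakly inhomogeneous models, which does not include ours. At constant degree, polynomial-time algorithms are known only when $s^2$ exceeds Otter's constant $0.338\ldots$ \cite{GMLtree,MWXY}, and there is evidence of a hard phase below it \cite{DDL}.

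For geometric models, \cite{WWXY,GL,EGMM} treat the case where all pairwise distances or inner products are observed. Huang, Jiao, Li and Li \cite{HJLL} give efficient algorithms for spherical geometric graphs under a different notion of correlation. They ask whether efficient recovery at small correlation survives when the graphs become sparse. Subsampled geometric graphs have been studied with seeds \cite{CGL}, and through estimators which need a dense core in the intersection graph \cite{RS,V}. We know of no earlier sharp threshold, statistical or computational, for geometric graphs of constant degree and bounded range.

\subsection{Contributions}

Set $\lambda^*=\max_i\lambda_c(\varphi_i)/r_i$. The condition $\lambda>\lambda^*$ says that each graph, taken alone, is supercritical.

\begin{theorem}\label{thm:main}
The threshold for partial alignment is $\lambda^*$.
\begin{enumerate}[label=(\roman*)]
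\item If $\lambda<\lambda^*$, partial alignment is intractable.
\item If $\lambda>\lambda^*$, it is feasible. For every $\gamma>0$, it is achieved by a randomised algorithm running in time $O(n^{1+\gamma})$.
\end{enumerate}
\end{theorem}

Our second result says which vertices can be found. A \textbf{list estimator} of size $M$ assigns to each vertex $y$ of $G^{(1)}$ and each $i\ge2$ a set $\Lambda_i(y)$ of at most $M$ vertices of $G^{(i)}$. Its \textbf{coverage} is $n^{-1}\#\{y:\pi_i^*(y)\in\Lambda_i(y)\text{ for all }i\ge2\}$. In the model on $\R^d$, let $\theta$ be the probability that an individual added at the origin belongs to an infinite component of every graph.

\begin{theorem}\label{thm:list}
The fraction of individuals that can be located is exactly $\theta$.
\begin{enumerate}[label=(\roman*)]
\item For every $\lambda$, any list estimator of size $o(n)$ has coverage at most $\theta+o_\Proba(1)$.
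\item If $\lambda>\lambda^*$, then $\theta>0$. For all $\eta,\gamma>0$ there are a constant $M$ and a list estimator of size $M$, computable in time $O(n^{1+\gamma})$, whose coverage is at least $\theta-\eta$ with high probability.
\end{enumerate}
\end{theorem}

The relevant set is therefore the intersection of the giant components, and the intersection graph need not have a giant component at all. In the subsampled model, we can also identify individual vertices with confidence.

\begin{theorem}\label{thm:precise}
In the subsampled model with $\lambda>\lambda^*$, let $\eta,\gamma>0$. There are $c>0$ and an algorithm running in time $O(n^{1+\gamma})$ which, with high probability, outputs at least $cn$ pairs $(y,y')$, all but a fraction $\eta$ of which satisfy $y'=\pi_2^*(y)$.
\end{theorem}

These results differ sharply from their Erd\H{o}s--R\'enyi counterparts. Penrose's spread-out limit \cite{P93} states that $s\,\omega_d\,\lambda_c(s\mathbf 1_{[0,1]})\to1$ as $s\to0$. This gives the following consequence of Theorem \ref{thm:main}.

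\begin{corollary}
Fix $p\ge2$ and $c>1$. For all small enough $s$, the subsampled model with $\nu s=c$ can be partially aligned in time $O(n^{1+\gamma})$, for any $\gamma>0$.
\end{corollary}

Here $H^{(1)}$ has average degree at most $c(p-1)s$, which is as small as we like. With an Erd\H{o}s--R\'enyi master graph and the same $\nu,s,p$, partial alignment is intractable \cite{VM}.

The proofs rest on two facts. First, graph distances in a supercritical RCM measure Euclidean distances up to a polynomially small relative error, whichever edges happen to be present. Second, a clump of $k$ individuals has probability $e^{O(k)}/k!$, and asking that it produce a vertex of degree $k$ in \emph{every} graph only costs a further factor $e^{-O(k)}$. High-degree vertices are thus shared, up to a loss which is subpolynomial in their rarity. We match the rarest ones first, and use their distances to match more and more common ones. High-degree anchors were used for Erd\H{o}s--R\'enyi graphs in \cite{DCKG}, and large neighbourhoods of seeds in \cite{MX}.

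We do not determine the optimal value of the overlap. At $\lambda=\lambda^*$, Theorem \ref{thm:list}(i) gives intractability provided that the critical RCM does not percolate, a question we do not address.

\subsection{Structure of the paper and notation}

Section \ref{sec:dist} states what we need about a single graph, and Section \ref{sec:hubs} studies high-degree vertices. Section \ref{sec:algo} presents the algorithm and proves Theorems \ref{thm:main} and \ref{thm:list}. Section \ref{sec:precise} proves Theorem \ref{thm:precise}. The percolation estimates are proved in the appendices.

The closed ball of centre $z$ and radius $r$ is $B(z,r)$. Constants $c,C>0$ may depend on the model and change from line to line. Events indexed by a parameter $t$ are \textbf{very likely} if they fail with probability $O(t^{-A})$ for every $A$. We compute expected numbers of tuples of individuals by the Mecke formula \cite{LP}. Algorithms know $L$ and the constants of the model, including the time constants $\mu_i$ defined below, and arithmetic operations have unit cost. In the analysis, we name vertices by the individuals they represent.

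\section{Distances in a single graph}\label{sec:dist}

Let $G$ be an RCM on $\R^d$ whose intensity exceeds $\lambda_c(\varphi)$. A vertex is \textbf{$t$-long} if its component contains a vertex located at Euclidean distance at least $t$ from it.

\begin{proposition}\label{prop:metric}
There is a constant $\mu\ge1$ such that, for every $\kappa\in(0,1)$, the following is very likely as $R\to\infty$: all $R^\kappa$-long vertices $u,v\in B(0,R)$ satisfy
\[
\big|\dist_G(u,v)-\mu|u-v|\big|\le R^{3/4}.
\]
\end{proposition}

The proof is in Appendix \ref{app:metric}. Since edges have length at most $1$, this event depends only on $G$ inside $B(0,(3\mu+2)R)$. It therefore has the same probability on the torus when $R=o(L)$. We write $\mu_i$ for the constant of $G^{(i)}$, and set $D_i=\dist_{G^{(i)}}/\mu_i$.

We will also use the following simple bound.

\begin{lemma}\label{lem:chain}
Let $a,b$ be vertices in a ball of radius $r\ge1$, and add an independent Poisson process of fixed positive intensity in this ball. With probability at least $e^{-Cr}$, there is a path from $a$ to $b$ which has at least one inner vertex and whose inner vertices are all new.
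\end{lemma}

\begin{proof}
Choose $c_0\in(0,1)$ with $\varphi\ge c_0$ on $[0,c_0]$. Inside the ball, place a string of $O(r)$ disjoint balls of radius $c_0/10$ leading from $a$ to $b$, so that each step has length at most $c_0$. Each small ball is occupied, and each step is an edge, with probability bounded below.
\end{proof}

\section{Hubs and landmarks}\label{sec:hubs}

Assume that $\lambda>\lambda^*$. Fix $0<\eps\le1/(100d)$ with $4\eps<\gamma$. To each integer $k$ we attach the scales
\[
\ell_k=(k!)^{1/d},\qquad t_k=\ell_k^{\eps/2},\qquad w_k=\ell_k^{4/5},\qquad R_k=\ell_k^{1+\eps},\qquad\rho_k=\ell_k^{1+2\eps}.
\]
Note that $\ell_k/\ell_{k-1}\to\infty$ while $\ell_k=\ell_{k-1}^{1+o(1)}$. Let $J$ and $K$ be the largest integers with $\ell_J\le L^{1/2}$ and $\ell_K\le L^{3/4}$. Then $\ell_J=L^{1/2+o(1)}$, $\ell_K=L^{3/4+o(1)}$ and $K=O(\log n/\log\log n)$. We only use levels $k_0\le k\le K$, where the constant $k_0$ is large enough for the inequalities between scales used below to hold.

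Let $h=1+2\Delta$, so that $|x_u-x_v|\le h$ whenever $uv$ is an edge of one of the graphs. We use the following terms.
\begin{itemize}
\item Individuals $u,v$ are \textbf{close} if $|x_u-x_v|\le2h$. In particular, $u$ is close to itself.
\item A \textbf{$k$-hub} of $G^{(i)}$ is a vertex of degree at least $k$.
\item An individual is \textbf{$k$-heavy} if at least $k$ others lie within distance $h$ of it. Every $k$-hub is $k$-heavy.
\item A \textbf{$k$-landmark} is a tuple $(a_1,\dots,a_p)$ of pairwise close individuals such that $a_i$ is a $t_k$-long $k$-hub of $G^{(i)}$ for each $i$.
\end{itemize}
If we add individuals at given positions, no two of them close, then they are $k$-heavy independently, each with probability at most
\begin{equation}\label{eq:heavy}
\delta_k=(\lambda\omega_dh^d)^k/k!=\ell_k^{-d+o(1)}.
\end{equation}
The next lemma shows that landmarks are almost as common as this.

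\begin{lemma}\label{lem:landmark}
We have $\theta>0$. Moreover, a given ball of radius $1/2$ contains a $k$-landmark with probability at least $c^k/k!=\ell_k^{-d+o(1)}$.
\end{lemma}

\begin{proof}
The second event is local, so we work in $\R^d$ with the ball $B(0,1/2)$. Split the individuals into $p+2$ independent Poisson families: a base, large enough that all $p$ graphs are still supercritical on it, a core, and $p$ linking families. For a large constant $r_0\ge1+\Delta$, with probability at least $1/2$, each of the $p$ base graphs has a vertex $b_i$ of an infinite component located in $B(0,r_0)$.

Choose $c_0>0$ with $\varphi_i\ge c_0$ on $[0,c_0]$ for all $i$. There is a set $S$ of position--mark pairs, of positive intensity, whose positions lie in $B(0,1/2)$, whose marks contain no $\dagger$, and whose $i$-th locations have diameter at most $c_0$ for every $i$. With probability at least $c^k/k!$, the core has exactly $k+p$ individuals in $S$. Call $p$ of them $a_1,\dots,a_p$. With probability at least $c_0^{pk}$, each $a_i$ is adjacent in $G^{(i)}$ to the remaining $k$. By Lemma \ref{lem:chain}, the $i$-th linking family joins $a_i$ to $b_i$ in $G^{(i)}$ with probability at least $c$. These requirements involve distinct pairs of individuals, so the bounds multiply.

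To see that $\theta>0$, apply the linking step with every $a_i$ equal to the individual added at the origin.
\end{proof}

For a point $z$ of the torus, let $\mc E_k(z)$ be the event that the following three properties hold.
\begin{enumerate}[label=(\alph*)]
\item For each $i$, all $t_k$-long vertices $u,v$ of $G^{(i)}$ with $x_u,x_v\in B(z,\rho_k)$ satisfy
\[
\big|D_i(u,v)-|x_u-x_v|\big|\le w_k/10.
\]
\item Every ball of radius $R_k/10$ inside $B(z,\rho_k)$ contains a $k$-landmark.
\item Any two $k$-heavy individuals in $B(z,\rho_k)$ at distance at most $\ell_k^{9/10}$ are close.
\end{enumerate}
This event depends only on the configuration in $B(z,C\rho_k)$, and $\rho_k\le L^{0.76}$.

\begin{lemma}\label{lem:good}
Properties (a) and (b) are very likely in the parameter $\ell_k$, and $\Proba(\mc E_k(z)^c)\le\ell_k^{-1/10}$.
\end{lemma}

\begin{proof}
Property (a) is Proposition \ref{prop:metric} with $R=2\rho_k$ and $\kappa=\eps/4$, since $R^{3/4}+2\Delta\le w_k/10$.

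For (b), it suffices to treat polynomially many balls of radius $R_k/20$. Each contains $c(R_k/t_k)^d$ balls of radius $1/2$ at mutual distances at least $3t_k$, and these contain landmarks independently. By Lemma \ref{lem:landmark}, they all fail with probability at most $\exp(-\ell_k^{d\eps/2+o(1)})$.

By \eqref{eq:heavy}, the expected number of pairs violating (c) is at most
\begin{equation}\label{eq:pairs}
C\rho_k^d\,\ell_k^{9d/10}\delta_k^2=\ell_k^{d(2\eps-1/10)+o(1)}\le\tfrac12\ell_k^{-1/10}.\qedhere
\end{equation}
\end{proof}

Let $\mc G_i$ be the largest component of $G^{(i)}$. Let $z_u$ be the integer point nearest to $x_u$. We call $u$ \textbf{regular} if $\mc E_k(z_u)$ holds for all $k_0\le k\le K$.

\begin{lemma}\label{lem:global}
The following hold with high probability.
\begin{enumerate}[label=(\roman*)]
\item Properties (a) and (b) hold at level $J$ around every integer point.
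\item Every ball of radius $2h$ contains at most $\log n$ individuals. For $k_0\le k\le K$, every ball of radius $R_k$ contains at most $n^\eps$ individuals which are $k$-heavy.
\item The vertices of $\mc G_i$ are exactly the $t_J$-long vertices of $G^{(i)}$, and they are all $t_K$-long.
\end{enumerate}
Moreover $|\mc G_1\cap\dots\cap\mc G_p|=\theta n+o_\Proba(n)$, where the intersection is that of the vertex sets, and at most $C\ell_{k_0}^{-1/20}n+o_\Proba(n)$ individuals are not regular.
\end{lemma}

\begin{proof}
Item (i) follows from Lemma \ref{lem:good}, and the first part of (ii) from Poisson tails. For the second part, consider the unit cubes within distance $2R_k$ of an integer point. The number of those containing a $k$-heavy individual has mean at most $CR_k^d\delta_k\le n^{3\eps/4+o(1)}$. Their indicators split into boundedly many independent families, so Chernoff's bound and the first part give the claim.

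By (i), all $t_J$-long vertices lie in one component, which meets every ball of radius $R_J$. Its vertices are therefore $t_K$-long, and there are at least $cL$ of them. By (ii), any other component has at most $Ct_J^d\log n=o(L)$ vertices. This proves (iii).

For the last two claims, we use the following fact. Consider a sum over unit cubes of variables with bounded second moments, each depending on the configuration within distance $CL^{0.76}$ of its cube. Then
\begin{equation}\label{eq:var}
\text{the sum has standard deviation }O(n^{0.88}).
\end{equation}
The probability that an added individual is $t_J$-long in every graph tends to $\theta$, which gives the first claim. By Cauchy--Schwarz and Lemma \ref{lem:good}, the expected number of $u$ for which $\mc E_k(z_u)$ fails is at most $Cn\ell_k^{-1/20}$. Summing over $k$ and using \eqref{eq:var} gives the second.
\end{proof}

\section{Solving the geometric model}\label{sec:algo}

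\subsection{The algorithm}

We align $G^{(1)}$ with each of the other graphs separately, and describe the procedure for $G^{(2)}$. All vertices outside $\mc G_1$ and $\mc G_2$ are discarded. In a pair of vertices, the first always belongs to $\mc G_1$ and the second to $\mc G_2$. For $k=K,K-1,\dots,k_0$, we build a set $A_k$ of pairs of $k$-hubs.

\begin{enumerate}
\item \textbf{Start.} Let $m=30d$. A pair $(a,b)$ of $K$-hubs is put in $A_K$ if, for each $1\le j\le m$, there is a pair $(a_j,b_j)$ of $J$-hubs with
\begin{equation}\label{eq:start}
|D_1(a,a_j)-jR_J|\le R_J/4\qquad\text{and}\qquad|D_1(a,a_j)-D_2(b,b_j)|\le w_J.
\end{equation}
\item \textbf{Descent.} Given $A_k$, an \emph{anchor} of $u\in\mc G_1$ is a pair $(a,b)\in A_k$ with $D_1(u,a)\le R_k$. Write $u\sim_kv$ if $u$ has at least one anchor and
\[
|D_1(u,a)-D_2(v,b)|\le w_k\quad\text{for every anchor }(a,b)\text{ of }u.
\]
If $k>k_0$, let $A_{k-1}$ consist of the pairs $(u,v)$ of $(k-1)$-hubs with $u\sim_kv$.
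\item \textbf{Output.} Set $\Lambda_2(u)=\{v:u\sim_{k_0}v\}$.
\end{enumerate}
To limit the running time, we prune each $A_k$ as soon as it is built. If a vertex $a\in\mc G_1$ occurs in more than $\log n$ pairs, we delete all of them.

\subsection{From one scale to the next}

We work on the event of Lemma \ref{lem:global}. Say that $A_k$ is \textbf{correct at $z$} if, for every pair $(a,b)$ of $k$-hubs with $|x_a-z|\le\rho_k/2$,
\[
(a,b)\in A_k\iff a\text{ and }b\text{ are close}.
\]
By Lemma \ref{lem:global}(ii), pruning preserves this property.

\begin{lemma}\label{lem:start}
With high probability, $A_K$ is correct at every $z$ for which $\mc E_K(z)$ holds.
\end{lemma}

\begin{proof}
In this proof, $\ell,w,R,\rho,\delta$ refer to level $J$. Suppose that the $K$-hubs $a,b$ are close. For each $j$, take a $J$-landmark in a ball of radius $R/10$ whose centre is at distance $jR$ from $x_a$. By (a), its first two entries satisfy \eqref{eq:start}. Hence $(a,b)\in A_K$.

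Conversely, let $(a,b)\in A_K$. Since edges have bounded length, \eqref{eq:start} forces $|x_{a_j}-x_a|$ and $|x_{b_j}-x_b|$ to be at most $CR\le\rho/4$. We may therefore apply (a) around $a$ and around $b$, and we obtain
\begin{equation}\label{eq:false}
\big||x_{a_j}-x_a|-jR\big|\le R/3,\qquad\big||x_{b_j}-x_b|-|x_{a_j}-x_a|\big|\le2w\qquad(1\le j\le m).
\end{equation}
We count the tuples of individuals which satisfy \eqref{eq:false} and $|x_a-x_b|>\rho$, with all $a_j,b_j$ being $J$-heavy. No two members of such a tuple are close. Each $a_j$ ranges over a volume $O(R^d)$, and then $b_j$ ranges over a shell of volume $O(R^{d-1}w)$. By \eqref{eq:heavy}, the expected number of tuples is at most
\[
n^2\big(C\delta^2R^{2d-1}w\big)^m=n^2\ell^{\,m(-1/5+(2d-1)\eps+o(1))}\le n^2\ell^{-m/6}=L^{-d/2+o(1)}.
\]
With high probability, then, every $(a,b)\in A_K$ has $|x_a-x_b|\le\rho\le\ell_K^{9/10}$. If also $|x_a-z|\le\rho_K/2$, property (c) of $\mc E_K(z)$ shows that $a$ and $b$ are close.
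\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $\mc E_k(z)$ holds and that $A_k$ is correct at $z$. Then, for $u\in\mc G_1$ with $|x_u-z|\le\rho_k/4$ and for any $v\in\mc G_2$,
\[
u,v\text{ are close}\quad\Longrightarrow\quad u\sim_kv\quad\Longrightarrow\quad|x_u-x_v|\le3w_k.
\]
If in addition $k>k_0$ and $\mc E_{k-1}(z)$ holds, then $A_{k-1}$ is correct at $z$.
\end{lemma}

\begin{proof}
We drop the index $k$ from the scales. An anchor $(a,b)$ of $u$ has $|x_a-x_u|\le h\mu_1R\le\rho/4$, so $a$ and $b$ are close. If $u,v$ are close, then $x_v\in B(z,\rho)$. The same is true if $u\sim_kv$, because then $D_2(v,b)\le2R$ for some anchor. We may thus assume that $x_v\in B(z,\rho)$.

Let $e$ be a unit vector. By (b), the ball $B(x_u+Re/2,R/10)$ contains a landmark; call its first two entries $a_e,b_e$. By (a), they are at finite graph distance from $u$ and $v$ respectively, so they lie in $\mc G_1$ and $\mc G_2$. Also $D_1(u,a_e)\le0.6R+w/10\le R$. As $A_k$ is correct, $(a_e,b_e)$ is an anchor of $u$.

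If $u,v$ are close, (a) gives $|D_1(u,a)-D_2(v,b)|\le w/5+4h\le w$ for every anchor. Hence $u\sim_kv$.

Now suppose that $u\sim_kv$ and $x_u\ne x_v$. Take $e=(x_u-x_v)/|x_u-x_v|$ and $(a,b)=(a_e,b_e)$. The unit vector $f$ in the direction of $x_a-x_u$ satisfies $\langle e,f\rangle\ge0.4/0.6$. Therefore
\[
|x_a-x_v|\ge\langle x_a-x_v,f\rangle\ge|x_a-x_u|+\tfrac23|x_u-x_v|.
\]
On the other hand, (a) and $u\sim_kv$ give $|x_a-x_v|-|x_a-x_u|\le w+w/5+2h\le2w$. Thus $|x_u-x_v|\le3w$.

For the last claim, let $(u,v)$ be a pair of $(k-1)$-hubs with $|x_u-z|\le\rho_{k-1}/2\le\rho_k/4$. If they are close, then $u\sim_kv$. If $u\sim_kv$, they are within distance $3w_k\le\ell_{k-1}^{9/10}$, so they are close by property (c) of $\mc E_{k-1}(z)$.
\end{proof}

Induction on $k$ now gives the main property of the algorithm.

\begin{proposition}\label{prop:descent}
With high probability, the following holds for every regular individual $u$. The set $A_{k_0}$ is correct at $z_u$, and if $u\in\mc G_1\cap\mc G_2$, then
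\[
u\in\Lambda_2(u)\subseteq\{v:|x_u-x_v|\le3w_{k_0}\}.
\]
\end{proposition}

\subsection{The running time}

We use Lemma \ref{lem:global}(ii). A breadth-first search to depth $CR_k$ takes time $R_k^dn^{o(1)}$. For $k>k_0$, we have $R_k/R_{k-1}=n^{o(1)}$. Such a search therefore meets at most $n^{\eps+o(1)}$ vertices of degree at least $k-1$, and the whole graph has at most $n^{1+\eps+o(1)}R_k^{-d}$ of them.

To compute $A_{k-1}$, we treat each $(k-1)$-hub $u$ in turn. One search from $u$ finds its anchors, of which there are at most $n^{\eps+o(1)}$ after pruning. One search from the second entry of an anchor finds all candidates $v$. One search from each candidate decides whether $u\sim_kv$. The total time is at most $n^{1+3\eps+o(1)}$ per level, and there are $n^{o(1)}$ levels.

The output step uses searches of constant depth and takes time $n^{1+o(1)}$. In the first step, there are at most $n^{1/4+\eps+o(1)}$ hubs of level $K$. One search from each takes time $n^{(1+\eps)/2+o(1)}$, and each pair is then tested in time $n^{2\eps+o(1)}$. This step takes time $o(n)$. The whole algorithm thus ends within $n^{1+\gamma}$ steps with high probability, and we halt it otherwise.

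\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:list}}

\begin{proof}[Proof of Theorem \ref{thm:list}]
(ii) We have $\theta>0$ by Lemma \ref{lem:landmark}. By Lemma \ref{lem:global}, we can choose $k_0$ so that, with high probability, at most $\eta n/3$ individuals are not regular. By Poisson tails and \eqref{eq:var}, we can then choose $M$ so that, with high probability, at most $\eta n/3$ individuals have more than $M$ individuals within distance $3w_{k_0}$. Run the algorithm for each $i\ge2$, and empty every list with more than $M$ entries. By Proposition \ref{prop:descent}, all remaining individuals of $\mc G_1\cap\dots\cap\mc G_p$ are covered.

(i) We exploit the symmetries of small components, as in \cite{GML,VM}, but those of a single observed graph. Condition on the underlying graphs, on the observations and on the lists, which have size $M=o(n)$. The labelling $\tau_i$ is then a uniform isomorphism from $G^{(i)}$ to the $i$-th observed graph, independently over $i$. In particular, $\tau_i(u)$ is uniform on an orbit $O$ of the automorphism group of that graph.

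We claim that, among the $|O|$ individuals sent to $O$, the expected number which are covered is at most $M$. If $i\ge2$, each satisfies $\tau_i(u)\in\Lambda_i(\tau_1(u))$ with probability at most $M/|O|$. If $i=1$, then given $\tau_2$ the expected number is at most
\[
\frac1{|O|}\sum_{y\in O}\#\{u:\tau_2(u)\in\Lambda_2(y)\}\le M.
\]
Fix an integer $T$. In each graph, the components with at most $T$ vertices make up at most $C_T$ orbits. They therefore account for at most $pC_TM=o(n)$ covered individuals in expectation. By \eqref{eq:var}, the number of individuals whose component has more than $T$ vertices in every graph is $\theta_Tn+o_\Proba(n)$, where $\theta_T\downarrow\theta$. Letting $T\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\lambda<\lambda^*$, then $\theta=0$, and (i) is Theorem \ref{thm:list}(i) for lists of size one.

For (ii), take lists of constant size $M$ and coverage at least $\theta/2$. With high probability, $G^{(1)}$ has at most $2n$ vertices. Let $M'=8pM/\theta$, and remove from the lists every vertex which occurs in more than $M'$ of them. At most $2pnM/M'$ vertices are removed, so the coverage is still at least $\theta/4$.

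For each $i$, the pairs $(y,y')$ with $y'\in\Lambda_i(y)$ now form a bipartite graph of maximum degree at most $M'$. Select each pair independently with probability $1/(4M')$. Let $\hat\pi_i$ consist of the selected pairs which meet no other selected pair. A given pair belongs to $\hat\pi_i$ with probability at least $1/(8M')$. Each covered individual is therefore correctly matched in all graphs with probability at least $(8M')^{1-p}$, and each of these events is independent of all but boundedly many others. By Chebyshev's inequality, the overlap is at least $\theta(8M')^{1-p}/8$ with high probability.
\end{proof}

When no individual is absent, the $\hat\pi_i$ can be extended to permutations without decreasing the overlap.

\section{The subsampled model: proof of Theorem \ref{thm:precise}}\label{sec:precise}

Here $h=1$. Let $k=k_0$ be a large constant. We output those pairs of $A_k$ whose first entry occurs in exactly one pair. Define three counts:
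\begin{itemize}
\item $Y$ counts the individuals of $\mc G_1\cap\mc G_2$ which are $k$-hubs of both graphs;
\item $F$ counts the close pairs $u\ne v$ such that $u$ is a $k$-hub of $G^{(1)}$ and $v$ is a $k$-hub of $G^{(2)}$;
\item $W$ counts the $k$-heavy individuals which are not regular.
\end{itemize}
By Proposition \ref{prop:descent}, the output contains at least $Y-F-W$ correct pairs and at most $F+W$ wrong ones. We will show that $Y$ is linear in $n$, and that $F$ and $W$ are small in comparison when $k$ is large.

For $\alpha\in[0,1]$, let $Z,Z_1,Z_2$ be independent Poisson variables. The mean of $Z$ is $\nu s^2\alpha$, and that of $Z_1$ and $Z_2$ is $\nu s(1-s\alpha)$. Set
\[
q_k(\alpha)=\Proba(Z+Z_1\ge k,\ Z+Z_2\ge k).
\]
Note that $q_k(1)\ge c^k/k!=\ell_k^{-d+o(1)}$.

\emph{The count $Y$.} An added individual is a $k$-hub of both graphs with probability $q_k(1)$. This event is increasing in the points and the edges, and so is membership of the two infinite components. The Harris--FKG inequality, applied first to the edges and then to the points \cite{LP}, together with \eqref{eq:var}, gives
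\[
Y\ge\theta q_k(1)n-o_\Proba(n).
\]

\emph{The count $F$.} Add individuals at $0$ and $x$, and let $\alpha(x)$ be the fraction of $B(0,1)$ covered by $B(x,1)$. Apart from a possible edge between them, their degrees in $G^{(1)}$ and $G^{(2)}$ respectively are distributed as $(Z+Z_1,Z+Z_2)$ with $\alpha=\alpha(x)$. Hence
\[
\E F\le n\lambda\int_{|x|\le2}q_{k-1}(\alpha(x))\,dx.
\]
We claim that
\begin{equation}\label{eq:q}
q_{k-1}(1)\le Ck\,q_k(1)\qquad\text{and}\qquad q_k(\alpha)\le Ce^{-k(1-\alpha)/2}q_k(1).
\end{equation}
For the first bound, an outcome with $Z+\min(Z_1,Z_2)=k-1$ has $Z<k$, so raising $Z$ by one divides its probability by at most $k/(\nu s^2)$. For the second, the likelihood ratio of $(Z,Z_1,Z_2)$ between the parameters $\alpha$ and $1$ is at most
\[
C\exp\Big(-(1-\alpha)\Big(Z-\frac{s}{1-s}(Z_1+Z_2)\Big)\Big).
\]
Let $\beta=(1-s)/2$, and consider an outcome counted by $q_k(\alpha)$. If $Z_1+Z_2\le\beta k$, then $Z\ge(1-\beta)k$ and the ratio is at most $Ce^{-k(1-\alpha)/2}$. Otherwise $Z+Z_1+Z_2\ge(1+\beta/2)k$. This has probability at most $e^{O(k)}k^{-(1+\beta/2)k}\le e^{-k}q_k(1)$, which proves \eqref{eq:q}.

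Since $\alpha(x)\le1-c|x|$ for $|x|\le2$, \eqref{eq:q} and \eqref{eq:var} give
\[
F\le Ck^{1-d}q_k(1)n+o_\Proba(n).
\]

\emph{The count $W$.} Fix a level $j\ge k$. By Cauchy--Schwarz, the expected number of $u$ for which (a) or (b) fails in $\mc E_j(z_u)$ is $O(n\ell_j^{-d-1})$. Suppose now that $u$ is $k$-heavy and that a pair $a,b$ violates (c). By \eqref{eq:pairs}, the triples in which $u$ is close to neither $a$ nor $b$ have expected number at most $n\delta_k\ell_j^{-1/10}$. In the other triples, $u$ is within bounded distance of $a$ or $b$, and contributes at most one neighbour to each. Their expected number is at most $Cn\ell_j^{9d/10}\delta_{j-1}^2\le n\ell_j^{-d-1/10}$. Summing over $j$ and using \eqref{eq:var}, we get, for large $k$,
\[
W\le\ell_k^{-1/20}q_k(1)n+o_\Proba(n).
\]
Since $d\ge2$, taking $k$ large proves the theorem.\qed

\appendix

\section{Local uniqueness of the giant component}\label{app:unique}

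In both appendices, $G$ is a supercritical RCM on $\R^d$. We identify vertices with their locations and paths with polygonal curves. Our input is the following special case of a theorem of Faggionato and Hartarsky \cite[Theorem 2.4]{FH}; the uniqueness statement is recalled in their Section 2.

\begin{theorem}[\cite{FH}]\label{thm:FH}
Let $d\ge2$. An RCM with intensity above $\lambda_c(\varphi)$ has almost surely a unique infinite component. There is $c>0$ such that, for all large $\ell$, with probability at least $1-\exp(-c\ell^{d-1})$, this component contains a path crossing $[-\ell,\ell]^d$ between two given opposite faces.
\end{theorem}

We deduce that long paths which pass near each other are connected nearby. For $\varphi=\mathbf 1_{[0,1]}$, estimates of this kind are due to Penrose and Pisztora \cite{PP}. Step 3 below is the merging argument of Benjamini and Tassion \cite{BT}.

\begin{lemma}\label{lem:unique}
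The following is very likely as $t\to\infty$. The ball $B(0,t)$ meets the infinite component, and any two $t$-long vertices in $B(0,4t)$ are at graph distance at most $t^{d+1}$.
\end{lemma}

\begin{proof}
Split the vertices into two independent Poisson processes, \emph{old} and \emph{new}, so that the old graph is still supercritical. Let $\mc C$ be its infinite component. Set $r=(\log t)^{2/3}$. In balls of radius at most $r+1$, Lemma \ref{lem:chain} gives a connection probability of at least $q=t^{-o(1)}$, even if we only use half of the new vertices. Define the shells
\[
S_j(z)=\{x:j\sqrt t<|x-z|\le(j+1)\sqrt t\},\qquad z\in\Z^d\cap B(0,5t),\quad1\le j\le10\sqrt t.
\]

\emph{Step 1. Very likely, the middle third of each shell contains a connected set $\Sigma_j(z)$ which meets every curve crossing that third, and whose points all lie within distance $r$ of $\mc C$.}

For $d\ge3$, Theorem \ref{thm:FH} shows that every ball of radius $r$ centred in $B(0,20t)$ meets $\mc C$, except with probability $Ct^d\exp(-c(\log t)^{4/3})$. We take the middle sphere of the shell.

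For $d=2$, let $\ell=\sqrt t/3$. Choose polynomially many squares of side $\ell$ so that any square of side $\ell$ in $B(0,20t)$, in any orientation, is carried to one of them by a rigid motion which moves its points by at most $1$. By Theorem \ref{thm:FH} and rotation invariance, very likely $\mc C$ crosses all the chosen squares in both directions.

Any curve of diameter at least $\ell$ has a portion of diameter $\ell$ whose endpoints are at distance $\ell$. This portion lies in a square of side $\ell$ and joins two opposite sides. After the rigid motion, it meets a crossing by $\mc C$. Every curve crossing the middle third of a shell therefore passes within distance $2$ of $\mc C$. By planar duality, the open $r$-neighbourhood of $\mc C$ contains a circuit around this annulus, and we take this circuit.

In particular, $\mc C$ meets $B(0,t)$. From now on we condition on an old graph which has the property of Step 1 and has at most $t^{d+1}$ vertices in $B(0,10t)$.

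\emph{Step 2. Very likely, every $t$-long vertex of $B(0,4t)$ is joined to $\mc C$ inside $B(0,5t)$.}

By a union bound and the Mecke formula, it suffices to treat one vertex $u$, either old or added at a given point. Let $z$ be the nearest integer point, and let $1\le j\le\sqrt t/2$. Write $B_j=B(z,(j+1)\sqrt t)$. Let $W_j$ be the union of those balls $B(b,r+1)$, $b\in\mc C$, which lie in $S_j(z)$. By Step 1, a path from $u$ cannot leave $B_j$ without first visiting a vertex in $W_j$.

Let $\mc F_j$ be generated by the old graph and by $G$ restricted to $B_j\setminus W_j$. Let $E_j$ be the event that the component of $u$ in this restriction has a neighbour in $W_j$. Let $H_j$ be the event that $u$ is joined to $\mc C$ inside $B_j$. If $u$ is $t$-long, then every $E_j$ occurs.

Split the new vertices in $W_j$ into two independent halves. Given $\mc F_j$, a neighbour which is old or in the first half exists with probability at least $\Proba(E_j\mid\mc F_j)/2$. It lies in one of the balls $B(b,r+1)$, and the second half joins it to $b$ with probability at least $q$. Hence
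\[
\Proba(E_j\setminus H_j\mid\mc F_j)\le(1-q/2)\,\Proba(E_j\mid\mc F_j)\le1-q/2.
\]
The events $E_i,H_i$ with $i<j$ belong to $\mc F_j$. The probability that $u$ is $t$-long and that no $H_j$ occurs is thus at most $(1-q/2)^{\lfloor\sqrt t/2\rfloor}\le\exp(-t^{1/2-o(1)})$.

\emph{Step 3. Very likely, all vertices of $\mc C\cap B(0,5t)$ are connected inside $B(0,10t)$.}

Call \emph{pieces} the components of $\mc C$ restricted to $B(0,10t)$. Each of them reaches outside $B(0,9t)$. Let $I=\lceil\log^2t\rceil$ and $V_i=B(0,9t-4ti/I)$ for $0\le i\le I$. At stage $i$, we reveal the new vertices of $V_0\setminus V_i$. We then group the pieces into classes, according to connectivity through old and revealed vertices of $B(0,10t)$. Let $U_i$ be the number of classes which have a piece meeting $V_i$. This sequence is nonincreasing, and $U_0\le t^{d+1}$.

Suppose that, at stage $i$, at least two classes meet $V_{i+1}$, and let $Q$ be one of them. At least $\sqrt t/\log^2t$ shells $S_j(0)$ lie in $V_i\setminus V_{i+1}$, and each is crossed by $Q$ and by another class. The set $\Sigma_j(0)$ is covered by two closed sets: the $r$-neighbourhood of $Q$, and that of the other classes meeting $V_i$. It meets both and is connected, so one of its points lies in both. The new vertices within distance $r$ of this point merge $Q$ with another class meeting $V_i$ with probability at least $q$. These trials are independent for different shells.

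Very likely, then, such a merger occurs for every $i$ and every such $Q$. In that case $U_{i+1}\le\max(1,U_i/2)$ for all $i$, and so $U_I=1$.

Finally, it is very likely that $B(0,10t)$ contains at most $t^{d+1}$ vertices of $G$. The lemma follows from Steps 2 and 3.
\end{proof}

\section{Proof of Proposition \ref{prop:metric}}\label{app:metric}

We follow Garet and Marchand \cite{GM} in smoothing the distance by allowing costly jumps, and Howard and Newman \cite{HN} in using isotropy to obtain approximate additivity. See \cite{dLV} for related estimates when $\varphi=\mathbf 1_{[0,1]}$.

We may assume that $\kappa\le1/(100d)$. Let $t=R^\kappa$ and $N=\lceil t^{d+1}\rceil$, so that $N\le R^{0.02}$. Consider walks in $\R^d$ which may follow an edge of $G$ at cost $1$, or jump between any two points at distance at most $t$ at cost $2N$. Let $T(x,y)$ be the least cost of a walk from $x$ to $y$. This is a metric, and the law of $T(x,y)$ depends only on $|x-y|$. Let $g_R(|x-y|)$ be its lowest median. For $x,y\in B(0,4R)$, we have $T(x,y)\le NR$, and optimal walks stay in $B(0,R^2)$.

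\emph{Concentration.} We generate $G$ from independent variables indexed by unit cubes. The variable of a cube lists its points, together with uniform variables deciding their edges to points of the same cube and of lexicographically later cubes. Changing one variable only affects edges with an endpoint in that cube. A walk can avoid all these edges with one jump, so $T(x,y)$ changes by at most $2N$. Also, the event $T(x,y)\le b$ is certified by the variables of at most $2b$ cubes.

Talagrand's convex distance inequality \cite{T}, in its form for certifiable functions, states the following. If a function $X$ of independent variables changes by at most $\sigma$ when one variable changes, and $X\le b$ is always certified by at most $\beta$ variables, then $\Proba(X\le b)\Proba(X\ge b+\tau)\le\exp(-\tau^2/(4\sigma^2\beta))$. Here the bound is $\exp(-\tau^2/(32N^3R))$, and we take $\tau=R^{0.6}$. Moving an endpoint by at most $t$ changes $T$, and hence $g_R$, by at most $2N$. A union bound over integer points therefore shows that, very likely,
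\begin{equation}\label{eq:conc}
\big|T(x,y)-g_R(|x-y|)\big|\le2R^{0.6}\qquad\text{for all }x,y\in B(0,4R).
\end{equation}

\emph{Additivity.} Let $a,b\ge0$ with $a+b\le2R$, let $y=(a+b)e_1$, and take a configuration satisfying \eqref{eq:conc}. The triangle inequality gives $T(0,y)\le T(0,ae_1)+T(ae_1,y)$. Conversely, an optimal walk from $0$ to $y$ has steps of length at most $t$. It therefore visits a point $v$ with $a-t\le|v|\le a$, and then a point $v'$ with $b-t\le|v'-y|\le b$. Thus $T(0,y)\ge T(0,v)+T(v',y)$. Together, these bounds give the deterministic estimate
\begin{equation}\label{eq:add}
|g_R(a+b)-g_R(a)-g_R(b)|\le7R^{0.6}.
\end{equation}

\emph{Removing the jumps.} Very likely, Lemma \ref{lem:unique} holds around every integer point of $B(0,2R^2)$. For $x\in B(0,R^2)$, let $x^*=x$ if $x$ is a $t$-long vertex. Otherwise, let $x^*$ be the nearest vertex of the infinite component. Then $|x-x^*|\le t+\sqrt d$, and $\dist_G(x^*,y^*)\le N$ whenever $|x-y|\le t$.

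Consider an optimal walk between $t$-long vertices $u,v\in B(0,4R)$. Say it has $j$ jumps, and hence at most $j+1$ maximal runs of edges. We keep each run whose endpoints are at distance at least $t$; these endpoints are $t$-long. We replace every other run, and every jump, say from $x$ to $y$, by a path of length at most $N$ from $x^*$ to $y^*$. This saves $2Nj$ and costs at most $N(2j+1)$, so
\begin{equation}\label{eq:compare}
T(u,v)\le\dist_G(u,v)\le T(u,v)+N.
\end{equation}

\emph{The time constant.} Let $g(a)$ be a median of the graph distance between the vertices of the infinite component nearest to $0$ and to $ae_1$. This function does not depend on $R$ or $\kappa$. By \eqref{eq:conc} and \eqref{eq:compare}, $|g(a)-g_R(a)|\le3R^{0.6}$ for $a\le2R$ and large $R$. By \eqref{eq:add},
\[
|g(a+b)-g(a)-g(b)|\le C(1+a+b)^{0.6}\qquad\text{for all }a,b\ge0.
\]
Summing over dyadic scales, we see that $\bar g(a)=\lim_j2^{-j}g(2^ja)$ exists and that $|\bar g(a)-g(a)|\le C(1+a)^{0.6}$. The function $\bar g$ is additive and nonnegative, so $\bar g(a)=\mu a$ for some $\mu$. We have $\mu\ge1$ because edges have length at most $1$. By \eqref{eq:conc} and \eqref{eq:compare}, it is very likely that $|\dist_G(u,v)-\mu|u-v||\le CR^{0.6}\le R^{3/4}$ for all $t$-long $u,v\in B(0,R)$.\qed

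\end{document}
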